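\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ups}{\upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\I}{\mathcal I_{2d}}
\newcommand{\IN}{\mathcal I^{\ZZ/N}_{2d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof that reflection positivity fixes the angular momentum of 2d invertible phases}
\author{Claude}
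\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sopenko showed that reflection positivity selects one phase protected by $\ZZ/N$ rotations above each invertible phase of 2d spin systems. We give a simpler proof, starting from the definitions. Its main tool is an explicit observable, a sum over closed walks on a tree, which commutes with rotations and improves positivity for all mirrors at once. We also show that positivity in a single mirror is enough exactly when $N\not\equiv2 \pmod 4$.
\end{abstract}

\section{Introduction}

A pure state of a quantum spin system is invertible if it can be disentangled after stacking with another state. Field theory predicts a classification of such states in which reflection positivity is an axiom \cite{FH}. A lattice state need not have any spatial symmetry, so on the lattice one has to ask whether every phase contains a reflection positive state, and how far that state is determined by the phase.

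In two dimensions this was answered by Sopenko \cite[Theorem 3.1]{S}. Once $\ZZ/N$ rotations are imposed, an invertible phase splits into $N$ phases that differ in angular momentum. Exactly one of them contains a state that is strictly reflection positive for the dihedral group $D_N$. This canonical lift is the input for a refinement of the index of \cite{S24}, which is conjectured to detect the chiral central charge \cite{Kitaev}. A different approach to the central charge is developed in \cite{S26}, but we know of no other proof of the lifting theorem. Here we give a shorter one. We use the definitions of \cite{S} and none of its results.

\subsection{Positivity from a tree}

The $N$ mirrors of $D_N$ cut the plane into $2N$ chambers. Each mirror defines a cone of positive vectors, and the difficulty is to control all these cones together. For one reflection $j$, it is easy to write an observable $\sum_g x_g\, j(x_g)$ that makes every nonzero positive vector strictly positive. We need an observable that has this form for every mirror.

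In \cite{S} it is obtained from the critical Ising chain. That argument uses positivity of Gibbs states, the Krein--Rutman theorem, the Jordan--Wigner solution, positivity of a correlation matrix and an infinite product. We replace it by one formula. Put a letter in each chamber, and sum over the cyclic words that can be erased by cancelling equal neighbours. Wherever such a word is cut in half, the two halves reduce to mirror images of each other. This gives the required form for all mirrors, and the Cauchy--Schwarz inequality gives strictness.

There are two further savings. The remaining use of the Krein--Rutman theorem is replaced by a variational argument, which also shows that the relevant eigenvalue is simple. And existence, applied to the opposite phase, supplies the inverse needed for uniqueness. We therefore do not need the theorems of \cite{S} on orientation reversal and complex conjugation. Twist defects and the classification of 1d phases are not used either.

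Several ideas are taken from \cite{S}: purifying a state and its inverse repeatedly, passing to a top eigenvector, comparing angular momenta by an overlap, and the stacking argument of Section \ref{ssec:deform}. Repeated reflection goes back to chessboard estimates \cite{FILS}. Overlaps were used to fix quantum numbers in \cite{LS}, and the variational argument is that of Gross and Faris \cite{Gross,Faris}. Sums over fully cancellable words appear as ground states of the pair-flip chain \cite{CN}, and closely related positive traces are familiar in free probability \cite{GJS}.

\subsection{How many mirrors are needed}

The definition printed in \cite{S} asks for rotation invariance and positivity in one mirror, whereas the uniqueness proof there uses positivity in all mirrors. For odd $N$ the two conditions coincide. For even $N$ there are two conjugacy classes of mirrors, and the difference matters.

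We prove the theorem for every $N$ with positivity in all mirrors. We prove it under the printed one-mirror condition for every $N\not\equiv2\pmod4$. For $N\equiv2\pmod4$ the one-mirror statement is false, and we give a counterexample made of Haldane chains.

\subsection{Organization of the paper}

Section \ref{sec:phases} sets up the model and recalls canonical purification. Section \ref{sec:main} states and proves the theorem. Appendix \ref{app}, on which that proof does not depend, verifies that there are exactly $N$ preimages and treats the one-mirror condition. All systems are bosonic.

\section{Invertible phases of 2d spin systems}\label{sec:phases}

\subsection{Spin systems and phases}

A \emph{spin system} is a countable set of sites placed in $\RR^2$, finitely many in each bounded region, with a matrix algebra at each site. Several sites may share a location. The $C^*$-tensor product of the site algebras is denoted by $\A$, and $\A_X$ is the subalgebra of a region or set of sites $X$. An automorphism \emph{on $X$} is an automorphism of $\A_X$ extended by the identity. A \emph{trivial} state is a pure product state, and the letter $\tau$ is reserved for these. A \emph{trivial extension} of $\psi$ is a stack $\tilde\psi=\psi\otimes\tau$.

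We write $\sim$ for quasi-equivalence of factor states. For pure states it is unitary equivalence. Restriction to $\A_X$ takes pure states to factor states and preserves $\sim$. We use four standard facts.
\begin{itemize}
\item[(F1)] In an irreducible representation, any self-adjoint operator on a finite-dimensional subspace is the restriction of a self-adjoint element of $\A$. In particular, equivalent pure states differ by an inner automorphism \cite{Kadison}.
\item[(F2)] Any two pure states of $\A_X$ differ by an automorphism of $\A_X$ \cite{Powers}.
\item[(F3)] Any two unital embeddings of a matrix algebra into $\A_X$ are unitarily conjugate \cite{Glimm}.
\item[(F4)] If $\psi$ and $\sigma$ are pure and $\psi|_X\sim\sigma$, then $\psi\sim\sigma\otimes\sigma'$ with $\sigma'$ pure. Indeed, $\A_X$ generates a type I factor, which splits the Hilbert space.
\end{itemize}

A \emph{cone} is an open sector, given by an apex and an arc of directions called its base. A \emph{good conical cover} $C$ is a finite family of cones with a common apex whose bases form a good cover of the circle, none containing another. As is implicit in \cite{S}, we consider covers that split into two families $C_0,C_1$ of pairwise disjoint cones. An automorphism is \emph{strictly $C$-local} if it equals $\alpha_0\alpha_1$, where $\alpha_i$ is a product of automorphisms on the cones of $C_i$. Its compositions with inner automorphisms are called \emph{$C$-local}.

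\begin{definition}[\cite{S}]\label{def:phase}
Pure states $\psi_1,\psi_2$ belong to the same \emph{phase} if, for each good conical cover $C$, they have trivial extensions with $\tilde\psi_1=\tilde\psi_2\alpha$ for some $C$-local $\alpha$. Phases form a commutative monoid under stacking. Its group of units is $\I$, and states in these phases are called \emph{invertible}.
\end{definition}

Moving finitely many sites does not change the phase, because they can be swapped with ancillas by a unitary. From now on no site lies at the origin, so that every site has a direction. Cones have their apex at the origin unless we say otherwise.

\subsection{Circuits}

A \emph{gate} is an automorphism on a set of sites, together with a closed arc containing their directions. A \emph{layer} of width $\delta$ is a product of finitely many gates on disjoint sets of sites, with arcs of length at most $\delta$. An \emph{$\eps$-circuit} is a finite product of layers whose widths add up to at most $\eps$.

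\begin{lemma}\label{lem:cut}
Let $V$ be a finite union of disjoint cones. Every $\eps$-circuit is a product $\gamma\beta$ of two $\eps$-circuits, where each gate of $\gamma$ lies in a cone of $V$ and each gate of $\beta$ lies within angle $\eps$ of the complement of $V$.
\end{lemma}
\begin{proof}
Read the gates from left to right. Mark a gate if its arc is not inside a cone of $V$, or if it shares a site with a gate already marked. The marked gates can be commuted to the right, where they form $\beta$. A chain of markings meets each layer at most once, so it extends by at most $\eps$.
\end{proof}

\begin{lemma}\label{lem:crit}
For each good conical cover $C$ there is $\eps>0$ such that all $\eps$-circuits are $C$-local, and strictly so if the apex is the origin. Consequently, $\psi_1$ and $\psi_2$ are in the same phase if and only if, for every $\eps>0$, there are trivial extensions and an $\eps$-circuit $\alpha$ with $\tilde\psi_1\sim\tilde\psi_2\alpha$.
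\end{lemma}
\begin{proof}
If the apex is the origin, apply Lemma \ref{lem:cut} to the cones of $C_0$. Otherwise, shrink the bases slightly and move the apex to the origin. Each new cone has only finitely many sites outside the old one. By (F3), an automorphism on the new cone acts trivially on these sites after composition with an inner automorphism.

Conversely, a strictly $C$-local automorphism is an $\eps$-circuit if the cones of $C$ have apex at the origin and angles at most $\eps/2$. The criterion now follows from (F1).
\end{proof}

\subsection{Spatial deformations}\label{ssec:deform}

Let $f(\theta)=\theta+h(\theta)$, where $h$ is a real Lipschitz function on the circle. The map $f$ need not be injective. We define $f_*\psi$ by moving each site from polar coordinates $(r,\theta)$ to $(r,f(\theta))$.

\begin{prop}\label{prop:deform}
If $\psi$ is invertible, then $f_*\psi$ is in the same phase as $\psi$.
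\end{prop}
\begin{proof}
Let a subscript $t\in[0,1]$ denote the deformation by $\theta+th(\theta)$. Fix a cover $C$ by thin cones. Choose an inverse $\psi'$, with ancillas included, and a $\delta$-circuit $\alpha$ such that $(\psi\otimes\psi')\alpha\sim\tau$. The same automorphism disentangles $\psi_s\otimes\psi'_t$, since only the positions of the sites have changed. If first $\delta$ and then $1/n$ are small enough, Lemma \ref{lem:crit} shows that it is strictly $C$-local for the new positions whenever $|s-t|\le1/n$. Consider
\[
\psi_0\otimes\psi'_0\otimes\psi_{1/n}\otimes\psi'_{1/n}\otimes\dots\otimes\psi'_{1-1/n}\otimes\psi_1 .
\]
Disentangling each primed factor with its right neighbour leaves a trivial extension of $\psi_0$, up to $\sim$. Using the left neighbours leaves one of $\psi_1$. Both operations are strictly $C$-local, and the cones of $C$ can be arbitrarily thin.
\end{proof}

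\begin{prop}\label{prop:cone}
Invertible states $\psi_1,\psi_2$ that coincide on a cone $W$ are in the same phase.
\end{prop}
\begin{proof}
Let $\psi'$ be an inverse of $\psi_2$, and fix a cone $W'$ whose closed base lies in the base of $W$. For small $\eps$, choose an $\eps$-circuit with $(\psi_2\otimes\psi'\otimes\tau)\alpha\sim\tau'$. Write $\alpha=\gamma\beta$ by Lemma \ref{lem:cut} with $V=W$. Since $\beta$ is trivial on $W'$, the restriction of $(\psi_1\otimes\psi'\otimes\tau)\gamma$ to $W'$ is quasi-equivalent to $\tau'|_{W'}$. By (F4) and (F2),
\[
(\psi_1\otimes\psi'\otimes\tau)\gamma\gamma'\sim\tau'
\]
for an automorphism $\gamma'$ on the complement of $W'$.

Let $f$ stretch $W'$ around the whole circle and collapse its complement to a ray. After this deformation, $\gamma'$ is a gate of width zero and $\gamma$ is an $L\eps$-circuit, with $L$ independent of $\eps$. So $f_*(\psi_1\otimes\psi')$ is in the trivial phase. By Proposition \ref{prop:deform}, so is $\psi_1\otimes\psi'$.
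\end{proof}

\subsection{Reflection positivity and canonical purification}

Let $l$ be a line containing no sites, and let $\B$ be the algebra of one of its half-planes. A \emph{CRT-symmetry} in $l$ is an antilinear involutive automorphism $j$ that maps each site algebra to the algebra of the reflected site. It identifies $\A$ with $\B\otimes\bar\B$.

We call a pure state $\psi$ \emph{positive for $j$} if $\psi(x\,j(x))\ge0$ for all $x\in\B$ and, in its GNS representation, $j(\B)$ generates the commutant of $\R=\B''$. In \cite{S} such states are called exact and reflection positive. The notion is symmetric in the two half-planes. A positive state is $j$-invariant, so $j$ is implemented by an antiunitary $J$ fixing the GNS vector $\Omega$. The state is \emph{strictly positive} (in \cite{S}, strictly reflection positive) if also $\la\Omega,xJxJ\Omega\ra>0$ for all nonzero $x\in\R$.

By a theorem of Woronowicz \cite{W1,W2}, every factor state $\sigma$ of $\B$ has exactly one pure extension $\hat\sigma$ that is positive for $j$. This \emph{canonical purification} is given by the standard form of $\R=\pi_\sigma(\B)''$ \cite[Section 2.5.4]{BR}. There $\R$ acts on a Hilbert space $\HH$ with an antiunitary involution $J$ such that $J\R J=\R'$, and $x\,j(y)\mapsto xJyJ$ is an irreducible representation of $\A$. The \emph{natural cone} $\PP\subset\HH$ has the following properties.
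\begin{itemize}
\item It is self-dual, spans $\HH$, and is preserved by $xJxJ$ for all $x\in\R$.
\item The $J$-fixed vectors are exactly the differences $\xi_+-\xi_-$ of orthogonal vectors $\xi_\pm\in\PP$.
\item Each normal state of $\R$ is given by a unique vector in $\PP$. On $\A$, this vector gives its canonical purification.
\item The standard form of a tensor product acts on $\HH_1\otimes\HH_2$ with involution $J_1\otimes J_2$, and its cone contains $\xi_1\otimes\xi_2$ for $\xi_i\in\PP_i$.
\end{itemize}
Hence $\sigma\sim\sigma'$ implies $\hat\sigma\sim\hat\sigma'$, with both vectors in one natural cone. By uniqueness, for any automorphism $\beta$ of $\B$,
\begin{equation}\label{eq:pur}
\widehat{\sigma_1\otimes\sigma_2}=\hat\sigma_1\otimes\hat\sigma_2,\qquad
\widehat{\sigma\beta}=\hat\sigma\,(\beta\otimes\bar\beta),\qquad
\hat\sigma=\sigma\otimes\bar\sigma\ \text{ if $\sigma$ is pure}.
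\end{equation}

Call a vector $\zeta$ \emph{strict} if $\la\xi,\zeta\ra>0$ for every nonzero $\xi\in\PP$. By self-duality, such a vector lies in $\PP$.

\begin{lemma}\label{lem:strict}
A strict unit vector $\zeta$ defines a strictly positive state.
\end{lemma}
\begin{proof}
Let $0\ne x\in\R$. Since $\R$ is a factor, $X=xJxJ$ is nonzero. Both $X$ and $X^*$ preserve $\PP$, and $X^*\xi\neq0$ for some $\xi\in\PP$. Then $\la\xi,X\zeta\ra=\la X^*\xi,\zeta\ra>0$. So $X\zeta$ is a nonzero vector in $\PP$, and $\la\zeta,X\zeta\ra>0$.
\end{proof}

\section{Canonical angular momentum}\label{sec:main}

\subsection{Rotations and mirrors}

A \emph{$\ZZ/N$-rotational symmetry} is an automorphism $\ups$ with $\ups^N=\mathrm{id}$ that maps each site algebra to the algebra of the site rotated by $2\pi/N$.\footnote{Recall that there is no site at the origin. An ancilla there could absorb angular momentum.} Below, ``invariant'' means $\ups$-invariant. Two equivalent invariant pure states are given by eigenvectors of one unitary $U$ implementing $\ups$. The ratio $e^{2\pi i m/N}$ of the eigenvalues defines their \emph{relative angular momentum} $m\in\ZZ/N$. We write $\psi\approx\phi$ if $m=0$.

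Following \cite{S}, $\IN$ is the set of classes of invariant invertible states under the following version of Definition \ref{def:phase}: the covers and trivial extensions are invariant, and the automorphism is $\alpha\Ad_u$, where $\alpha$ is strictly $C$-local and commutes with $\ups$, and $\ups(u)=u$. It is a commutative monoid with a forgetful map to $\I$.

\begin{lemma}\label{lem:equiv}
(a) Equality in $\IN$ is described by the criterion of Lemma \ref{lem:crit}, with invariant extensions, invariant circuits, and $\approx$ in place of $\sim$.

(b) If the class of $\psi$ has an inverse in $\IN$, then rotating $\psi$ by any angle does not change its class.
\end{lemma}
\begin{proof}
For (a), we need to show that $\psi\approx\phi$ if and only if the two states differ by an invariant unitary. The ``if'' part is clear. Conversely, let $\xi,\eta$ be their vectors. By (F1), some self-adjoint $h\in\A$ preserves the span of $\xi,\eta$ and satisfies $e^{ih}\xi=\eta$. Since $U$ is a scalar on this span, averaging $h$ over rotations does not change its action there.

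For (b), repeat the proof of Proposition \ref{prop:deform} for a rotation, with invariant $\psi',\tau,\alpha$ and with $\approx$ in place of $\sim$.
\end{proof}

A \emph{spatial $D_N$ symmetry} consists of $\ups$ and a CRT-symmetry $j$, with $j\ups j=\ups^{-1}$, such that each $j_k=\ups^kj$ is a CRT-symmetry in a line $l_k$ through the origin. We call these lines \emph{mirrors}. They consist of $2N$ rays $r_k\subset l_k$, $k\in\ZZ/2N$, at successive angles $\pi/N$. The \emph{chamber} $W_k$ is the cone between $r_{k-1}$ and $r_k$. We let $H_k$ be the half-plane of $l_k$ that contains $W_{k-N+1},\dots,W_k$.

\begin{definition}
A pure state is \emph{(strictly) $D_N$-positive} if it is (strictly) positive for every $j_k$.
\end{definition}

Such a state is invariant, because $\ups=j_1j_0$.

\begin{theorem}\label{thm:main}
Every invertible phase has exactly one preimage in $\IN$ that contains a strictly $D_N$-positive state. This preimage contains all $D_N$-positive states of the given phase, for any choice of mirrors.
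\end{theorem}

\subsection{A positivity improving observable}

\begin{lemma}\label{lem:tree}
On any system with a spatial $D_N$ symmetry there is an invariant $a\in\A$ with the following property. For every $k$ and every natural cone $\PP$ associated with $j_k$,
\[
\la\xi,a\eta\ra>0\qquad\text{for all nonzero }\xi,\eta\in\PP .
\]
\end{lemma}
\begin{proof}
The group $D_N$ permutes the chambers freely and transitively. For $b\in\A_{W_1}$, let $b^{(m)}$ be its image in $\A_{W_m}$. Then $\ups(b^{(m)})=b^{(m+2)}$ and $j_k(b^{(m)})=b^{(2k+1-m)}$. Choose a dense sequence $b_1,b_2,\dots$ in the unit ball of $\A_{W_1}$ and put $c_i=2^{-i}b_i$. Let $\Gamma$ be the group generated by $s_1,s_2,\dots$ subject only to $s_i^2=1$. Its Cayley graph is a tree. Define
\begin{equation}\label{eq:a}
a=\sum_{s_{i_1}s_{i_2}\cdots s_{i_{2N}}=1}c_{i_1}^{(1)}c_{i_2}^{(2)}\cdots c_{i_{2N}}^{(2N)} .
\end{equation}
The sum converges absolutely. The constraint is unchanged by cyclic shifts, so $\ups(a)=a$. Reading a word backwards inverts it in $\Gamma$. Cutting the cyclic word along $l_k$ therefore gives
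\[
a=\sum_{g\in\Gamma}x_g\,j_k(x_g),\qquad
x_g=\sum_{s_{i_1}\cdots s_{i_N}=g}c_{i_1}^{(k-N+1)}\cdots c_{i_N}^{(k)}\ \in\A_{H_k}.
\]
If $i_1,\dots,i_N$ are distinct, then $g=s_{i_1}\cdots s_{i_N}$ has no other spelling of length $N$, and $x_g$ consists of one term. Since every tail of $(b_i)$ is dense, the $x_g$ span a dense subspace of $\A_{H_k}$.

The bounded sesquilinear form $q(x,y)=\la\xi,x\,j_k(y)\eta\ra$ on $\A_{H_k}$ is positive semidefinite, and $\la\xi,a\eta\ra=\sum_gq(x_g,x_g)$. If this sum vanished, the Cauchy--Schwarz inequality would give $q(x_g,\cdot)=0$ for all $g$, and hence $q=0$. Then $\xi\perp\A\eta$, which contradicts irreducibility.
\end{proof}

\begin{cor}\label{cor:overlap}
If $\psi\sim\phi$ are invariant and positive for $j$, then $\psi\approx\phi$.
\end{cor}
\begin{proof}
Their vectors $\xi,\eta$ lie in one natural cone, so $\la\xi,a\eta\ra\neq0$. As $a$ commutes with $U$, the two eigenvalues agree.
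\end{proof}

\begin{prop}\label{prop:PF}
Let $\Psi,\Psi'$ be pure states of two $D_N$-symmetric systems with the same mirrors. If $\Psi\otimes\Psi'$ is equivalent to a $D_N$-positive state $\Phi$, then $\Psi$ is equivalent to a strictly $D_N$-positive state.
\end{prop}
\begin{proof}
Let $\HH,\HH'$ be the GNS spaces of $\Psi,\Psi'$, and let $\Omega\in\HH\otimes\HH'$ represent $\Phi$. With $a$ the observable \eqref{eq:a} of the stacked system, put
\[
\zeta=a\Omega,\qquad \rho=\Tr_{\HH'}|\zeta\ra\la\zeta| .
\]
The operator $\rho$ is positive and of trace class, and its definition does not single out a mirror. By Lemma \ref{lem:strict}, it suffices to show that its top eigenvalue is simple and that, for each $k$, the eigenspace contains a strict vector for $j_k$.

Fix $k$. Restricting $\Psi\otimes\Psi'\sim\Phi$ to $H_k$ and purifying gives $\widehat{\Psi|_{H_k}}\otimes\widehat{\Psi'|_{H_k}}\sim\Phi\sim\Psi\otimes\Psi'$. So the factors are separately equivalent, and $\HH,\HH'$ carry natural cones $\PP,\PP'$ for $j_k$. After multiplication by a phase, which does not affect $\rho$, the vector $\Omega$ lies in the cone of the tensor product. Then $\zeta$ is strict by Lemma \ref{lem:tree}.

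Define an antilinear map $S:\HH\to\HH'$ by $\la\xi',S\xi\ra=\la\xi\otimes\xi',\zeta\ra$. It takes nonzero vectors of $\PP$ to strict vectors of $\PP'$. Therefore
\begin{equation}\label{eq:rho}
\la\xi,\rho\eta\ra=\la S\eta,S\xi\ra>0\qquad\text{for all nonzero }\xi,\eta\in\PP .
\end{equation}
In particular $\rho$ preserves $\PP$ and commutes with $J$, so its top eigenspace is spanned by $J$-fixed vectors. Let $\xi=\xi_+-\xi_-$ be one of them, with $\xi_\pm\in\PP$ orthogonal. The vector $\xi_++\xi_-$ has the same norm, and the expectation of $\rho$ in it is larger by $4\la\xi_+,\rho\xi_-\ra$. So one of $\xi_\pm$ vanishes. Since $\xi=\rho\xi/\|\rho\|$, it follows from \eqref{eq:rho} that $\xi$ or $-\xi$ is strict. Two strict vectors cannot be orthogonal, so the eigenvalue is simple.
\end{proof}

\subsection{Folding}

Fix the mirrors, and let $\psi$ be a pure state of any system with no sites on them. The \emph{fold} $F_k\psi$ is the canonical purification of $\psi|_{H_k}$, with the conjugate sites placed at the reflected positions. Put
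\[
K=F_N\cdots F_2F_1 .
\]
For $1\le k\le N$, the fold $F_k$ keeps $W_1,\dots,W_k$ and makes $W_{k+1}$ the mirror image of $W_k$. Thus the system of $K\psi$ consists of $2N$ reflected copies of $\A_{W_1}$, and it has a spatial $D_N$ symmetry. The state $K\psi$ need not be invariant, but it coincides with $\psi$ on $W_1$. The map $K$ respects stacking and $\sim$, and it fixes $D_N$-positive states. It takes trivial states to trivial $D_N$-positive states.

For $4\eps<\pi/N$, let $V_k$ be the cone of angle $4\eps$ centred on $r_k$, and let $G_k=W_k\setminus(V_{k-1}\cup V_k)$. A \emph{bond state} is a product of pure states on the $V_k$, called bonds, and of trivial states on the $G_k$. A \emph{chamber automorphism} is a product $\beta=\prod_k\beta_k$ with $\beta_k$ on $W_k$.

If $\phi$ is in the trivial phase, then $\phi\otimes\tau\sim\tau'\alpha$ for an $\eps$-circuit $\alpha$. By starting from a narrower circuit and moving the ancillas slightly, we can keep them off the mirrors. Lemma \ref{lem:cut} with $V=\bigcup_kV_k$ gives
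\begin{equation}\label{eq:bond}
\phi\otimes\tau\sim\omega\beta,
\end{equation}
where $\omega=\tau'\gamma$ is a bond state and $\beta$ is an $\eps$-circuit with each gate inside a chamber.

\begin{prop}\label{prop:fold}
Let $\phi$ be in the trivial phase, with no sites on the mirrors. For every small $\eps$ there are a trivial state $\tau$ and a $D_N$-positive state $\Phi$ such that
\[
K\phi\otimes K\tau\sim\Phi=\tau'\alpha,
\]
where $\tau'$ is an invariant trivial state and $\alpha$ is an invariant $5\eps$-circuit.
\end{prop}
\begin{proof}
Take $\Phi=K(\omega\beta)$, with $\omega,\beta$ from \eqref{eq:bond}. By \eqref{eq:pur}, the fold $F_k$ acts on $\omega\beta$ as follows. It keeps the factors of $\omega$ and $\beta$ that lie in $H_k$ and puts their mirror images in the other half-plane. It replaces each of the two bonds on $l_k$ by the canonical purification of its half in $H_k$.

For $k<N$, the folds after $F_k$ leave $W_1,\dots,W_{k+1}$ and the bonds on $V_1,\dots,V_k$ untouched. Hence $\Phi=\omega^\sharp\beta^\sharp$, where the restrictions of $\omega^\sharp$ and $\beta^\sharp$ to each chamber are the images of $\omega|_{W_1}$ and $\beta_1$, and each bond of $\omega^\sharp$ is the canonical purification of either of its halves. No fold changes such data. So $\omega^\sharp$ and $\Phi$ are $D_N$-positive, and $\beta^\sharp$ is an invariant $\eps$-circuit.

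Finally, (F2) prepares the bonds on $V_0$ and $V_1$ from trivial states. The rotated copies of these two gates form an invariant layer of width $4\eps$ that prepares $\omega^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Fix any mirrors. Let $\psi$ represent the phase and let $\psi'$ be an inverse. After a generic rotation, allowed by Proposition \ref{prop:deform}, they have no sites on the mirrors. Proposition \ref{prop:fold} shows that $K\psi\otimes K\psi'$ is in the trivial phase, so $K\psi$ is invertible. It coincides with $\psi$ on $W_1$, so it is in the phase of $\psi$ by Proposition \ref{prop:cone}. Moreover, $K\psi\otimes(K\psi'\otimes K\tau)\sim\Phi$. By Proposition \ref{prop:PF}, $K\psi$ is equivalent to a strictly $D_N$-positive state.

\emph{Uniqueness.} First let $\phi$ be $D_N$-positive and in the trivial phase. Then $K\phi=\phi$, so Proposition \ref{prop:fold} and Corollary \ref{cor:overlap} give $\phi\otimes K\tau\approx\tau'\alpha$. By Lemma \ref{lem:equiv}(a), $\phi$ is trivial in $\IN$.

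It follows that a $D_N$-positive invertible state has an inverse in $\IN$, namely any $D_N$-positive state of the opposite phase with the same mirrors. Such a state exists by the first part. Now let $\psi_1,\psi_2$ be $D_N$-positive states in one invertible phase. By Lemma \ref{lem:equiv}(b), we may rotate $\psi_2$ so that their mirrors agree. Their classes then have a common inverse, so they are equal.
\end{proof}

Stacking preserves $D_N$-positivity, so the resulting lift $\I\to\IN$ is a homomorphism.

\appendix

\section{Counting preimages and positivity in one mirror}\label{app}

There is nothing to prove here for $N=1$, so let $N\ge2$.

\subsection{Symmetric bond states}

\begin{lemma}\label{lem:mix}
Let $\beta,\beta'$ be chamber automorphisms such that $\psi\beta^{-1}$ and $\psi\beta'^{-1}$ are equivalent to bond states. Then the same holds for every chamber automorphism that agrees with $\beta$ or $\beta'$ on each chamber. This remains true with ``equal'' in place of ``equivalent''.
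\end{lemma}
\begin{proof}
It is enough to change one chamber $W_k$. Let $\omega,\omega'$ be the two bond states and put $\kappa=\beta\beta'^{-1}$. We have to consider
\[
\omega\kappa_k\sim\omega'\prod_{m\ne k}\kappa_m^{-1}.
\]
The left side differs from $\omega$ only in its pure factor on $X=V_{k-1}\cup G_k\cup V_k$. The automorphism on the right fixes $G_k$, spreads $V_{k-1}$ only as far as $V_{k-2}$, and spreads $V_k$ only as far as $V_{k+1}\neq V_{k-2}$. So the right side restricts on $X$ to a product over the three parts, and it is trivial on $G_k$. This product is quasi-equivalent to a pure state. Its factors are therefore of type I, and so are quasi-equivalent to pure states. In the case of equality they are pure.
\end{proof}

Suppose that the state $\phi$ in \eqref{eq:bond} is preserved by $\ZZ/N$ or by $D_N$. We make the ancillas symmetric by adding all their images. Then \eqref{eq:bond} also holds for each conjugate $g\beta g^{-1}$, with a transformed bond state. The group acts freely on chambers, so Lemma \ref{lem:mix} lets us replace $\beta$ by an $\eps$-circuit commuting with the group. Each factor of $\omega$ is then equivalent to the rotated copy of the preceding factor in its orbit, so we can take $\omega$ invariant too. We call this the \emph{symmetric form} of \eqref{eq:bond}. As in Proposition \ref{prop:fold}, $\omega\beta$ is then obtained from an invariant trivial state by an invariant $5\eps$-circuit.

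\subsection{The number of preimages}

The following count is stated in \cite[Section 3.2]{S}. It is an analogue in infinite volume of the fact that short-range entangled states carry no momentum \cite{GW}.

\begin{prop}\label{prop:count}
Every invertible phase has exactly $N$ preimages in $\IN$.
\end{prop}
\begin{proof}
Fix the rays and the cones $V_k$. Sites on the rays do no harm here. Call a state \emph{elementary} if it is invariant and equal to $\omega\beta$ for a bond state $\omega$ and a chamber automorphism $\beta$. By the equality case of Lemma \ref{lem:mix}, we can take $\omega$ and $\beta$ invariant.

We claim that equivalent elementary states satisfy $\omega\beta\approx\omega'\beta'$. Lemma \ref{lem:mix} gives a third equivalent elementary state that uses $\beta$ on even chambers and $\beta'$ on odd ones. So we may assume that $\kappa=\beta\beta'^{-1}$ acts only on the $W_k$ with $k$ of one parity. Then $\omega\kappa$ and $\omega'$ are both invariant products over the $N$ regions $V_{k-1}\cup G_k\cup V_k\cup G_{k+1}$. They are given by vectors $v^{\otimes N}$ and $w^{\otimes N}$ in one tensor power, and the cyclic shift fixes both. This proves the claim.

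Let $\phi$ be invariant and in the trivial phase. Define $m(\phi)$ as the angular momentum of an invariant trivial extension of $\phi$ relative to an equivalent elementary state. It exists by the symmetric form of \eqref{eq:bond}. It is well defined and additive, by the claim and because stacks of elementary states are elementary. By Lemma \ref{lem:cut}, a product of two sufficiently narrow invariant circuits takes invariant trivial states to elementary ones. Together with the symmetric form and Lemma \ref{lem:equiv}(a), this shows that $m$ depends only on the class in $\IN$ and vanishes only on the trivial class.

Every value of $m$ is attained by a one-magnon state on a ring of $N$ qubits. So the kernel of the forgetful map is a group isomorphic to $\ZZ/N$. Stacking with the canonical lift identifies every other fibre with it.
\end{proof}

\subsection{One mirror}

\begin{prop}
Consider invariant invertible states of $D_N$-symmetric systems that are positive for $j$.
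\begin{itemize}
\item[(a)] If $N\not\equiv2\pmod4$, each such state represents the canonical lift of its phase.
\item[(b)] If $N\equiv2\pmod4$, there is such a state in the trivial phase that is strictly positive for $j$ and has $m=N/2$.
\end{itemize}
\end{prop}
\begin{proof}
For odd $N$, every $j_k$ is conjugate to $j$ by a rotation, and Theorem \ref{thm:main} applies. Let $N=2n$.

(a) After stacking with a $D_N$-positive inverse, we may assume that our state $\phi$ is in the trivial phase. Take the $D_N$-symmetric form of \eqref{eq:bond} and put $\chi=(\phi\otimes\tau)\beta^{-1}$. This state is preserved by $D_N$ and is positive for $j$. It suffices to show that $\chi\approx\omega$.

Since $F_0\omega\sim F_0\chi=\chi\sim\omega$, we may choose the bond on $V_0$ to be positive for $j$. Let $\mathcal E$ be its GNS space and $e$ its vector. Let $\mathcal O$ be the GNS space of the factor of $\omega$ between $V_0$ and $V_2$. The full GNS space is $\mathcal E^{\otimes N}\otimes\mathcal O^{\otimes N}$. The cyclic shift $U$ implements $\ups$ and fixes the vector of $\omega$. As $j_1$ preserves the equivalence class of $\omega$, it is implemented on $\mathcal O$ by an antiunitary $T$, and $T^2=\pm1$ by irreducibility.

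The reflection $j$ maps the $r$-th copy of $\mathcal O$ to the $(N+1-r)$-th by $T$. By \eqref{eq:pur}, the nonzero vectors
\[
e^{\otimes N}\otimes v_1\otimes\dots\otimes v_n\otimes Tv_n\otimes\dots\otimes Tv_1
\]
define states that are positive for $j$. They lie in one natural cone, because they are all obtained from one of them by operators $xJxJ$ with $x\in B(\mathcal O^{\otimes n})$. Up to a sign independent of $v$, the vector
\[
\Xi(v)=e^{\otimes N}\otimes v\otimes Tv\otimes T^2v\otimes\dots\otimes T^{N-1}v
\]
has this form. Let $\lambda$ be the sign $T^N=(T^2)^n$. Then $U\Xi(Tv)=\lambda\,\Xi(v)$ and $\Xi(T^2v)=\Xi(v)$. So for $v\ne0$, the vector $\eta=\Xi(v)+\Xi(Tv)$ is, up to sign, a nonzero vector of the cone, and
\begin{equation}\label{eq:sign}
U\eta=\lambda\eta .
\end{equation}
By Corollary \ref{cor:overlap}, the vector of $\chi$ also has eigenvalue $\lambda$. If $n$ is even, then $\lambda=1$, as required.

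(b) Let $n$ be odd. Place a row of mirror pairs of qubits along $r_1$, inside $V_1$ and at a fixed distance from the ray. On each pair, $j_1$ is implemented by an antiunitary involution of $\CC^4$. All such involutions are unitarily conjugate. We can therefore refactor $\CC^4$ into two spins $\frac12$ so that the involution becomes $\Theta\otimes\Theta$, where $\Theta$ is time reversal and $\Theta^2=-1$.

Join the second spin of each pair to the first spin of the next pair in a singlet. This is a half-infinite Haldane chain. Its very first spin is unpaired, and we put it in any pure state. Time reversal fixes each singlet vector, so $T^2=-1$ on the GNS space. Let $\omega$ be the product of the $N$ rotated copies of this chain, on a system with no other sites. It is elementary. It is also in the trivial phase, by (F2), because all but finitely many sites lie in arbitrarily thin cones around the rays.

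Now \eqref{eq:sign} holds with $\mathcal E=\CC$ and $\lambda=-1$. By Lemmas \ref{lem:tree} and \ref{lem:strict}, the vector $a\eta$ defines an invariant state that is strictly positive for $j$ and has $m=N/2$.
\end{proof}

The canonical lift of the trivial phase has $m=0$. Thus, for $N\equiv2\pmod4$, two different preimages satisfy the one-mirror condition, and positivity for $j_1$ cannot be dropped from Theorem \ref{thm:main}. For $N=2$, the sign in \eqref{eq:sign} is the familiar reflection index of the Haldane phase \cite{PTBO,Ogata}.

\end{document}
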